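\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Oh}[1]{\mathcal{O}\left(#1\right)}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{An Optimal-Span Fast Fourier Transform for the\\ Binary-Forking Model without Atomics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the binary-forking model, starting or synchronizing $n$ threads costs $\Theta(\log n)$ span. Without atomic instructions, the best known span for a discrete Fourier transform (DFT) with $\OO(n\log n)$ work is $\OO(\log n\log\log n)$, and this bound is tight for implementations of the butterfly circuit. Ahmad et al.\ asked whether $\OO(n\log n)$ work and $\OO(\log n)$ span can be achieved together.

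We show that they can. We give a deterministic, race-free algorithm that computes the DFT of any length $n$ in optimal $\OO(\log n)$ span and $\OO(n\log^{1-\epsilon}n)$ work, for an absolute constant $\epsilon>0$. The algorithm builds all of its own tables and needs only $\OO(\log n)$ bits of precision. The same bounds follow for convolution and for multiplying $n$-word integers, and they also hold for the Walsh--Hadamard transform.

The main step reduces a DFT, at a small cost in work, to DFTs whose lengths multiply to at most $\sqrt n$ along every path of the computation. We combine it with a parallel version of a recent sequential saving due to OpenAI. The constants are very large, so the result is purely asymptotic.
\end{abstract}

\section{Introduction}

We determine the span needed to compute the discrete Fourier transform work-efficiently in the binary-forking model without atomics. In this model \cite{BFGS}, threads are created two at a time and run asynchronously. A parallel loop with $n$ iterations therefore has span $\Theta(\log n)$, and a PRAM algorithm may slow down by that factor.

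The Fast Fourier Transform (FFT) is a standard example. Its radix-2 form \cite{CT} has span $\Theta(\log^2 n)$ in this model. The $\sqrt n$-way form satisfies
\[
T_\infty(n)=2\,T_\infty(\sqrt n)+\Theta(\log n),
\]
so its span is $\Theta(\log n\log\log n)$. Ahmad, Chowdhury, Das, Ganapathi, Gregory and Javanmard \cite{Ahmad} traded work for span. They obtained $\OO(\log n)$ span with $n^{1+\psi}$ work for every constant $\psi>0$. They also obtained $\OO(\log n\log\log\log n)$ span with $\OO(n\log^{g(n)}n)$ work, where $g$ is small for practical $n$ but unbounded. They left open whether $\OO(n\log n)$ work and $\OO(\log n)$ span can be had at once.

Later work suggested a negative answer. Goodrich, Jacob and Sitchinava \cite{GJS} proved an $\Omega(\log n\log\log n)$ lower bound on the span of implementing the butterfly circuit without atomics, and observed that atomics reduce the span to $\OO(\log n)$. On the sequential side, OpenAI \cite{OAI1,OAI2} recently showed that the DFT can be computed with $\OO(n\log^{1-\epsilon}n)$ exact complex operations; see \cite{YaoLiu} for a refinement. That algorithm comes with no bound on span or on precision.

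\paragraph{Our Contributions.} We answer the question of Ahmad et al.\ in the affirmative.

\begin{theorem}\label{thm:main}
There are a constant $\epsilon>0$ and a deterministic race-free algorithm in the binary-forking model without atomics that computes the DFT of any length $n\ge2$ in $\OO(n\log^{1-\epsilon}n)$ work and $\OO(\log n)$ span. Both bounds include all preprocessing.
\end{theorem}

The span is optimal. The theorem shows that the lower bound of \cite{GJS} belongs to the butterfly circuit and does not extend to the transform itself. We also prove \textbf{(1)} the same bounds for the Walsh--Hadamard transform (WHT), and \textbf{(2)} the same bounds on a machine with only $\OO(\log n)$-bit integer words, for the DFT to inverse-polynomial error and for exact multiplication of polynomials and integers. A work-efficient convolution of logarithmic span is used as a primitive in FFT-based stencil algorithms \cite{Gregory}; Theorem~\ref{thm:main} provides one over $\C$ without atomics. Table~\ref{tab:summary} compares the bounds. We make no attempt to optimize $\epsilon$ or any other constant.

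\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Algorithm & Work $(T_1)$ & Span $(T_\infty)$ & Result\\\hline
$\sqrt n$-way FFT \cite{CT} & $\OO(n\log n)$ & $\OO(\log n\log\log n)$ & \\
FFT with stages \cite{Ahmad} & $\OO(n^{1+\psi})$ & $\OO(\log n)$ & \\
Hybrid FFT \cite{Ahmad} & $\OO(n\log^{g(n)}n)$ & $\OO(\log n\log\log\log n)$ & \\
Butterfly, with atomics \cite{GJS} & $\OO(n\log n)$ & $\OO(\log n)$ & \\
Sequential DFT \cite{OAI1} & $\OO(n\log^{1-\epsilon}n)$ & not analyzed & \\\hline
$\star$ \textsc{WHT-S} & $\OO(n\log^{1-\epsilon}n)$ & $\OO(\log n)$ & Th.~\ref{thm:wht}\\
$\star$ \textsc{FFT-S} & $\OO(n\log^{1-\epsilon}n)$ & $\OO(\log n)$ & Th.~\ref{thm:main}\\
$\star$ Multiplying $n$-word integers & $\OO(n\log^{1-\epsilon}n)$ & $\OO(\log n)$ & Cor.~\ref{cor:word}\\\hline
\end{tabular}
\caption{New results are marked $\star$ and use no atomics. Here $\psi>0$ is any constant, $g(n)\to\infty$, and $\epsilon$ denotes a positive constant that may differ between rows.}
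\label{tab:summary}
\end{table}

\paragraph{Major Techniques.} Call $\log n$ the \emph{order} of a transform of length $n$. The recurrence above loses a factor $\log\log n$ because the orders of the recursive calls on a path add up to the order of their parent. If they added up to a smaller constant fraction of it, the span would be a geometric series. Since every output depends on every input, this cannot hold for all calls. We arrange that the exceptional calls act on very little data, so that they can afford a wasteful algorithm of low span.

For the WHT we start from a finite identity of OpenAI \cite{OAI1,OAI2}, which saves operations \emph{on average} over the coordinates. In a high Kronecker power of this identity, the orders of the calls are concentrated. The exceptional calls then touch a polynomially small fraction of the data, and we give them to the staged algorithm of \cite{Ahmad}. This turns the saving in work into a saving in span.

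The cyclic transform is harder. A reduction to WHTs in the style of \cite{OAI1} leaves a growing number of global rounds. We remove this overhead with a separate argument, which is the main contribution of the paper. We approximate a Fourier matrix at many scales of rank and telescope the approximations. Each difference can be applied in two ways: with calls of small total order but on many copies of the data, or with ordinary calls that pass through a space of small dimension. In a Kronecker product of such differences, we apply a few factors in the second way. This shrinks the data enough to pay for applying all the others in the first way.

The approximations use ideas from matrix non-rigidity. Interpolating on the middle Hamming weights comes from Alman and Williams \cite{AW}. Embedding a Fourier matrix into a convolution over a group with many factors was used for this purpose by Dvir and Liu \cite{DL}. Borrowing cells that hold other data, and restoring them, is the idea of catalytic computation \cite{BCKLS} and is also central to \cite{OAI1,OAI2}.

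\paragraph{Binary-Forking Model.} Forks and joins are properly nested, and joins are the only synchronization. The \emph{work} is the number of nodes of the resulting series-parallel DAG, and the \emph{span} is the length of its longest path. A DAG of span $S$ has $2^{\OO(S)}$ nodes, so reading $n$ inputs needs span $\Omega(\log n)$. Our programs are \emph{race-free}: if two instructions can run in parallel and access the same cell, both only read it. Memory is allocated as in \cite{BFGS}. A cell holds an $\OO(\log n)$-bit integer or a complex number, arithmetic has unit cost, and the roots $w_q=e^{2\pi\sqrt{-1}/q}$ are available. Corollary~\ref{cor:word} removes the need for exact complex numbers.

Logarithms are base 2. Let $F_q=(w_q^{-xy})_{0\le x,y<q}$ and $H=F_2$. A matrix is \emph{simple} if each row and column has at most one nonzero entry, and \emph{monomial} if it is also invertible. The inverse of $F_q$ is a monomial matrix times $F_q$. A matrix with at most $W$ rows, columns and listed entries can be applied in $\OO(W)$ work and $\OO(\log W)$ span, by summing each row in a binary tree.

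\paragraph{Schemes and Load.} A \emph{scheme} for a matrix $A$ is a race-free program for $x\mapsto Ax$ that reads its addresses and coefficients from tables independent of $x$. We construct the tables in Lemma~\ref{lem:tables}. A scheme may use two subroutines. An \emph{$H$-call} of order $a\ge1$ applies $H^{\otimes a}$, and an \emph{$F$-call} of order $a\ge 1$ applies $F_{2^a}$. Each call is charged $2^a$ work and $a$ span. The \emph{load} of a scheme is the maximum, over all paths in its DAG, of the total order of the $F$-calls on the path. Summing along paths gives the following rule.

\begin{lemma}\label{lem:subst}
Take a scheme with work $T_1$, span $T_\infty$ and load $\Lambda$, and let $w,s\ge1$. Replacing every $F$-call of order $a$ by a scheme with work $w2^a$, span $sa$ and load $\lambda a$ gives work at most $wT_1$, span at most $T_\infty+s\Lambda$ and load at most $\lambda\Lambda$. Replacing every $H$-call of order $a$ by a call-free scheme with work $w2^a$ and span $sa$ multiplies the work by at most $w$ and the span by at most $s$.
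\end{lemma}

\section{Walsh--Hadamard Transform}\label{sec:wht}

In this section we compute $H^{\otimes k}$ in $\OO(k)$ span and $o(k2^k)$ work. We need two known ingredients. The first is the staged algorithm of \cite{Ahmad}, in matrix form.

\begin{lemma}[\cite{Ahmad}]\label{lem:stages}
For $a\ge 1$ and real $s\ge1$, each of $H^{\otimes a}$ and $F_{2^a}$ is a product of at most $\lceil 2a/s\rceil$ matrices with at most $2^s$ nonzero entries per row.
\end{lemma}
\begin{proof}
Multiply out groups of $\lfloor s\rfloor$ consecutive levels of the radix-2 algorithm.
\end{proof}

The second is a finite saving. The usual algorithm for $H^{\otimes b}$ applies $H$ to $b2^{b-1}$ pairs of cells.

\begin{lemma}[after \cite{OAI1,OAI2}]\label{lem:saving}
There are integers $b\ge2$ and $g<b2^{b-1}$, and rational monomial matrices $T_0,\dots,T_g$ of size $2^b$, such that
\[
H^{\otimes b}=T_0\,(H\oplus I)\,T_1\cdots(H\oplus I)\,T_g,\qquad\text{where } I=I_{2^b-2}.
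\]
\end{lemma}

The Appendix gives a complete proof, by a shortened version of the network in \cite{OAI1}. We also record the identity
\begin{equation}\label{eq:shear}
H\,\diag(3,1)\,H\,\diag(1,2)\,H=\begin{pmatrix}8&0\\10&-6\end{pmatrix}.
\end{equation}
After diagonal scaling on both sides, it expresses any \emph{shear} $y\gets y+\lambda x$ with $\lambda\ne0$ through three copies of $H$ and monomial matrices.

\paragraph{\textsc{WHT-S}.} Let $p=2^{1-b}$. Since $gp<b$, we can fix $\alpha$ with $p<\alpha<b/g$. Put $\gamma=(\alpha-p)^2$ and $\rho=\alpha/b$, so that $g\rho<1$. Note that $g\ge b\ge2$, because a factor $H\oplus I$ at most doubles the number of nonzero entries in a row.

Write $k=bt+k_0$ with $0\le k_0<b$. The $t$-th Kronecker power of Lemma~\ref{lem:saving} expresses $H^{\otimes bt}$ through $g+1$ monomial matrices and $g$ copies of $(H\oplus I)^{\otimes t}$. After reordering coordinates, the latter is a direct sum of blocks $H^{\otimes j}$ with $0\le j\le t$. This decomposition is used in \cite{OAI2} to bound the number of operations. We call a block \emph{heavy} if $j>\alpha t$, and treat heavy blocks differently (Figure~\ref{fig:wht}).

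\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}\small
\textsc{WHT-S}$(x,k)$
\begin{enumerate}\setlength{\itemsep}{0pt}
\item \textbf{if} $\gamma t<1$ \textbf{then} apply $H^{\otimes k}$ directly and \textbf{return}
\item Apply $H^{\otimes k_0}\otimes T_g^{\otimes t}$ as a sparse matrix
\item \textbf{for} $i\gets g-1$ \textbf{downto} $0$ \textbf{do}
\item \quad \textbf{parallel for} each block $H^{\otimes j}$, $j\ge 1$, of $I_{2^{k_0}}\otimes(H\oplus I)^{\otimes t}$ \textbf{do}
\item \qquad \textbf{if} $j\le\alpha t$ \textbf{then} call \textsc{WHT-S} on it \textbf{else} use Lemma~\ref{lem:stages} with $s=\gamma t$
\item \quad Apply $I_{2^{k_0}}\otimes T_i^{\otimes t}$
\end{enumerate}
\end{minipage}}
\caption{The \textsc{WHT-S} algorithm.}\label{fig:wht}
\end{figure}

\begin{theorem}\label{thm:wht}
There is a constant $\theta\in(0,1)$ such that, for $k\ge 1$, \textsc{WHT-S} is a call-free scheme for $H^{\otimes k}$ with $\OO(2^kk^\theta)$ work and $\OO(k)$ span.
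\end{theorem}
\begin{proof}
{[Work.]} A uniformly random coordinate lies in a block whose order $j$ is binomial with parameters $t$ and $p$. By Hoeffding's inequality, heavy blocks contain at most a fraction $e^{-2\gamma t}\le2^{-\gamma t}$ of the coordinates. A heavy block has $j\le t$, so it is a product of $\OO(1)$ matrices with $2^{\gamma t}$ entries per row. All heavy blocks together therefore cost $\OO(2^k)$ work. Let $w(k)$ be the largest work per coordinate at orders up to $k$. Then $w(k)\le g\,w(\rho k)+\OO(1)$. Hence $w(k)=\OO(k^\theta)$ with $\theta=\log g/\log(1/\rho)<1$.

[Span.] The loops, the sparse matrices and the heavy blocks have span $\OO(k)$. A path meets at most $g$ recursive calls, each of order at most $\rho k$. The largest span at orders up to $k$ thus satisfies $T_\infty(k)\le g\,T_\infty(\rho k)+\OO(k)$. Since $g\rho<1$, it is $\OO(k)$.
\end{proof}

\section{Fast Fourier Transform}\label{sec:fft}

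We construct two schemes for $F_{2^k}$. \textsc{FFT-Base} makes only $H$-calls, but its span is $\OO(k\log k)$. \textsc{FFT-Halve} has span $\OO(k)$ and load $k/2$. The final algorithm \textsc{FFT-S} applies \textsc{FFT-Halve} until the load is $k/\log k$, and then switches to \textsc{FFT-Base}.

\paragraph{Classical Reductions.} If $q_1,\dots,q_m$ are pairwise coprime, then $F_{q_1\cdots q_m}$ equals $\bigotimes_iF_{q_i}$ up to permutations of rows and columns. This is the Good--Thomas factorization \cite{Good,Thomas}. We also use Bluestein's reduction \cite{Bluestein} in the following form.

\begin{lemma}\label{lem:embed}
Below, $R$, $D$ and $E$ denote simple matrices.
\begin{enumerate}
\item[(i)] If $q\ge\prod_{i=1}^d2n_i$, then $F_{n_1}\otimes\dots\otimes F_{n_d}=R\,F_q\,D\,F_q\,E$.
\item[(ii)] If $z^d\ge n$ and $q\ge2z$, then $F_n=R\,F_q^{\otimes d}\,D\,F_q^{\otimes d}\,E$.
\end{enumerate}
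\end{lemma}
\begin{proof}
Put $c(x)=\prod_iw_{2n_i}^{-x_i^2}$, with the single factor $w_{2n}^{-x^2}$ in case (ii). The $(x,y)$ entry on the left is $c(x)c(y)/c(x-y)$. In case (i), map $x$ to $\iota(x)=\sum_ix_i\prod_{i'<i}2n_{i'}\in\Z_q$. In case (ii), map $x$ to its vector $\iota(x)\in\Z_q^d$ of base-$z$ digits. In both cases $\iota(x)-\iota(y)$ determines $x-y$. So $(1/c(x-y))_{x,y}$ is a submatrix of a convolution matrix over the target group. That matrix is diagonalized by the Fourier matrix of the group.
\end{proof}

The next lemma reduces $F_{2^k}$ to a Kronecker power. We call the factors of this power \emph{sites}.

\begin{lemma}\label{lem:sites}
For $r\ge1$, put $\kappa=\lceil k/(2r)\rceil+1$, $M=2^\kappa$, $N=M^2$ and $U=F_M\otimes I_M$. Then $N^r\le2^{k+4r}$, and $F_{2^k}$ is a product of four copies of $U^{\otimes r}$ and five simple matrices.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:embed}(ii) with $d=2r$, $z=M/2$ and $q=M$. Up to permutations, $F_M^{\otimes2r}$ is a product of two copies of $U^{\otimes r}$.
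\end{proof}

\paragraph{Circuits.} We need a form of scheme that behaves well under Kronecker products. A \emph{block} is a matrix $H^{\otimes a}\otimes F_{n_1}\otimes\dots\otimes F_{n_d}$ with $a,d\ge0$. Its \emph{weight} is $2^a\prod_i4n_i$ and its \emph{height} is $\log\prod_i4n_i$.

A \emph{layer} is a product $KS$. Here $S$ is a possibly rectangular matrix given by a list of entries, and $K$ is a direct sum of blocks, each acting on its own ordered set of coordinates. The \emph{width} of the layer is the largest of three numbers: the number of columns of $S$, the number of listed entries of $S$, and the total weight of $K$. Its height is the largest height of a block.

A \emph{circuit} is a product of layers. Its \emph{depth} is the number of layers, its width is the largest width of a layer, and its \emph{load} is the sum of the heights. We use three rules.
\begin{itemize}
\item In a product of circuits, depths and loads add, and the width is the largest width.
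\item In a Kronecker product, widths multiply, loads add, and the depth is the largest depth. To see this, pad with identity layers and take the product layer by layer.
\item To add two matrices, or to place them side by side or one above the other, run their circuits next to each other. Widths and loads at most add, and the depth is at most the larger depth plus two.
\end{itemize}

\begin{lemma}\label{lem:run}
A circuit of depth $L$, width $W\ge2$ and load $\Lambda$ gives a scheme with work $\OO(LW)$, span $\OO(L\log W)$ and load at most $2\Lambda$.
\end{lemma}
\begin{proof}
In each layer, apply $S$ and then process all blocks in parallel. Within a block, apply $H^{\otimes a}$ by parallel $H$-calls. If $d\ge1$, then apply the $2^a$ copies of $\bigotimes_iF_{n_i}$ in parallel by Lemma~\ref{lem:embed}(i), with a power of two $q\le\prod_i4n_i$. The work is proportional to the weight. A path meets at most two $F$-calls per layer, each of order at most the height.
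\end{proof}

\paragraph{\textsc{FFT-Base}.} This reduction follows the plan of \cite{OAI1}: transform many small coprime lengths in place and in step with each other. The spare factor $I_M$ in $U$ makes the in-place part short.

\begin{lemma}\label{lem:base}
For $k\ge2$, $F_{2^k}$ has a circuit of depth $\OO(\log k)$, width $\OO(2^k)$ and load $0$.
\end{lemma}
\begin{proof}
A \emph{word} is a product whose factors alternate between monomial matrices and direct sums of copies of $H$ and $(1)$. We first show that $F_q\otimes I_8$ is a word of length $\OO(\log q)$ for every $q\ge2$.

View the data as four pairs $(x,y)$ of arrays of length $q$, and treat the pairs one after another. The updates
\[
y\gets y+F_qx,\qquad x\gets x-F_q^{-1}y,\qquad y\gets y+F_qx
\]
send $(x,y)$ to $(-F_q^{-1}y,F_qx)$. Up to a monomial matrix this is $(F_qx,F_qy)$. By the proof of Lemma~\ref{lem:embed}, each update is conjugate by a monomial matrix to $y\gets y+Tx$. Here $T$ is the leading $q\times q$ submatrix of a circulant $C$ with entries of modulus at most 1, whose size $s\in[2q,4q)$ is a power of two.

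Extend $x$ and $y$ to disjoint arrays $x'$ and $y'$ of length $s$ by borrowing cells of the other arrays. Let $\Sigma$ be diagonal, with $q$ entries $+1$ followed by entries $-1$. Perform the four updates $y'\gets y'+\frac14\Sigma^iC\,\Sigma^jx'$ for $i,j\in\{0,1\}$. Together they add $Tx$ to $y$ and leave all other cells unchanged. Up to signs, each consists of applying $F_s$ to both arrays, performing $s$ disjoint shears, and applying $F_s^{-1}$ to both arrays. The radix-2 algorithm writes $F_s^{\pm1}$ as a word of length $\OO(\log q)$. Each shear has a coefficient $\lambda$ with $|\lambda|\le s$. Split it into shears with the nonzero coefficients $\lambda+2s$ and $-2s$, and use \eqref{eq:shear}. This proves the claim.

Now use Lemma~\ref{lem:sites} with $r=1$; we may assume $k$ is large. Let $q_2,\dots,q_t$ be the longest initial sequence of odd primes whose product is at most $M$. Let $q_1$ be the least power of two for which $q=\prod_{i=1}^tq_i\ge2M$. Then $q<4M$ and $t=\OO(\kappa/\log\kappa)$, so $3t\le\kappa$. By Chebyshev's bound, every $q_i$ is $\kappa^{\OO(1)}$.

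Up to permutations, $F_q\otimes I_M$ equals $\bigotimes_i(F_{q_i}\otimes I_8)$ tensored with an identity. Pad the $t$ words to a common length $\OO(\log\kappa)$ and take their Kronecker product factor by factor. Each resulting factor is monomial or a direct sum of blocks $H^{\otimes a}$. This is a circuit of width $qM<4N$ and load $0$. Lemma~\ref{lem:embed}(i) turns it into one for $U$, and Lemma~\ref{lem:sites} finishes the proof.
\end{proof}

\paragraph{Approximations at All Scales.} Fix $\delta=2^{-11}$ and $\sigma=\delta^2/8$. Let $\mathsf h$ be the binary entropy function. Fix a power of two $\eta\le\delta$ with $\mathsf h(\eta)+2\eta\le\delta\sigma/2$. Then fix a power of two
\[
t_0\ge\max\{2/\eta,\ 6/(\delta\sigma),\ (10/\sigma)^4\}.
\]
All of these are absolute constants. For large $\kappa$, define
\[
t_j=2^jt_0,\qquad b_j=\kappa/t_j,\qquad \phi_j=10\max\{1,\ t_j/\sqrt{b_j}\}\qquad(0\le j\le J),
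\]
where $J\ge1$ is the largest index with $b_J\ge t_0^2$. We call $j$ a \emph{level}. The numbers $\phi_j$ are non-decreasing, and $\phi_0=\OO(1)$. Moreover,
\begin{equation}\label{eq:pay}
b_{j'}\ge b_j^{3/4}\quad\Longrightarrow\quad\phi_{j'}\le\sigma t_j .
\end{equation}
Indeed, $t_{j'}/\sqrt{b_{j'}}=\kappa b_{j'}^{-3/2}\le t_jb_j^{-1/8}\le t_jt_0^{-1/4}$, and also $1\le t_jt_0^{-1/4}$. In particular $\phi_j\le\sigma t_j$.

\begin{lemma}\label{lem:levels}
There are matrices $G_0,\dots,G_J$ with $G_J=U$ for which the following holds. Put $\Delta_0=G_0$, $\Delta_j=G_j-G_{j-1}$ for $j\ge1$, and $B_j=U-G_j$.
\begin{enumerate}
\item[(a)] $\Delta_j$ has a circuit of depth $\OO(1)$, width $\OO(2^{\delta\sigma t_j}N)$ and load at most $24\delta\kappa$.
\item[(b)] Each of $\Delta_j$ and $B_j$ is a product $PQ$ in which $Q$ has $\OO(2^{-\sigma t_j}N)$ rows. Both $P$ and $Q$ have circuits of depth $\OO(1)$, width $\OO(2^{\phi_j}N)$ and load at most $16\kappa$.
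\end{enumerate}
\end{lemma}
\begin{proof}
Fix $j<J$, and write $t=t_j$ and $b=b_j$.

\smallskip\noindent
[Step 1. Split $F_M$ into $t$ factors.] Let $m$ be the largest power of two with $m\le\min\{t,\sqrt b\}$, and let $d=t/m$. Then $m\ge t_0$, and
\begin{equation}\label{eq:d}
5d\le\phi_j\le\kappa,\qquad 3d\le\delta\sigma t/2 .
\end{equation}
Put $z=2^{\lceil mb\rceil}$. Since $mbd=\kappa$, we have $z^d\ge M$.

For $2\le i\le m$, let $q_i$ be the largest power of the $i$-th prime that is at most $2^b$. That prime is at most $2^i$, so $q_i>2^{b-i}$. Let $q_1$ be the least power of two for which $q=\prod_{i=1}^mq_i\ge2z$. Then $q<4z<2^{mb+3}$, and therefore
\[
q^d\le8^dM,\qquad q_1<2^{b+3+m(m+1)/2}\le2^{b+m^2}\le2^{2b}.
\]
By Good--Thomas, $F_q^{\otimes d}$ equals $F_{n_1}\otimes\dots\otimes F_{n_t}$ up to permutations, where the list $n_1,\dots,n_t$ repeats each $q_i$ exactly $d$ times. Every $n_i$ is at most $2^{2b}$. The space $\C^{q^d}\otimes\C^M$ has dimension $N'\le8^dN$.

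\smallskip\noindent
[Step 2. Lift matrices from the hypercube.] Split this space into $2^t$ equal parts according to the first $t$ bits $y\in\{0,1\}^t$ of the second index. For $v\in\{-1,0,1\}^t$, let $F^v$ act on a part as $\bigotimes_iF_{n_i}^{v_i}$, and as the identity on the other $\kappa-t$ bits. Put $V=\bigoplus_yF^y$. The \emph{lift} of a $2^t\times2^t$ matrix $S$ is
\[
\widehat S=V^{-1}(S\otimes I)V=\bigl(S_{y,y'}\,F^{y'-y}\bigr)_{y,y'} .
\]
Lifting preserves sums and products.

Let $X$ be the permutation matrix that complements all $t$ bits. The nonzero blocks of $\widehat X$ are the matrices $F^v$ with $v\in\{-1,1\}^t$. Each of them is a monomial matrix times $F^{(1,\dots,1)}$. Hence $F_q^{\otimes d}\otimes I_M$ equals $\widehat X$ up to monomial factors. Lemma~\ref{lem:embed}(ii) now gives simple matrices $R,D,E$ with
\[
U=R\,\widehat X\,D\,\widehat X\,E .
\]

Let $A$ be the adjacency matrix of the $t$-cube divided by $t$. The matrix $H^{\otimes t}$ diagonalizes both $A$ and $X$. On a character of Hamming weight $w$ their eigenvalues are $1-2w/t$ and $(-1)^w$. Let $\psi$ be the polynomial of degree at most $\delta t$ with
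\[
\psi(1-2w/t)=(-1)^w\qquad\text{for all integers $w$ with }|w-t/2|\le\delta t/2 .
\]
Define
\[
Y=\psi(A),\qquad G_j=R\,\widehat Y\,D\,\widehat Y\,E .
\]
By Hoeffding's inequality, at most a fraction $2e^{-\delta^2t/2}\le2\cdot2^{-4\sigma t}$ of the eigenvalues of $X-Y$ come from weights outside the interpolation range. All the others are zero.

\smallskip\noindent
[Step 3. Prove (a).] Write $\psi(x)=\sum_{i=0}^{\delta/\eta}\psi_i(x)\,x^{i\eta t}$ with $\deg\psi_i<\eta t$. Horner's rule computes $\widehat Yu$ from $(u,0)$ in $\delta/\eta+1$ steps of the form
\[
(u,u')\longmapsto\bigl(u,\ \psi_i(\widehat A)\,u+\widehat A^{\,\eta t}u'\bigr).
\]
The matrices $\psi_i(A)$ and $A^{\eta t}$ are supported on pairs $(y,y')$ at Hamming distance at most $\eta t$.

One step takes two layers. For each such pair, the first layer copies part $y'$ of $u$ and of $u'$, and applies to the copies the factors $F_{n_i}$ with $y_i\ne y_i'$. It also keeps a copy of $u$. The second layer applies the monomial matrices that turn $F_{n_i}$ into $F_{n_i}^{-1}$ where needed, multiplies by the coefficients, and sums.

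Each $y'$ lies in at most $2^{\mathsf h(\eta)t}$ pairs, and the weight of a block is at most $4^{\eta t}$ times its size. By \eqref{eq:d}, the width is at most
\[
3\cdot2^{(\mathsf h(\eta)+2\eta)t}N'\le3\cdot2^{\delta\sigma t}N .
\]
The first layer has height at most $\eta t(2b+2)\le3\eta\kappa$, and the second has height $0$. Thus $\widehat Y$ has load at most $6\delta\kappa$, and $G_j$ has load at most $12\delta\kappa$.

For $G_J=U$, use Lemma~\ref{lem:stages} with $s=\delta\sigma t_J$. Since $t_J>\kappa/(2t_0^2)$, this gives depth $\OO(1)$, width $2^{\delta\sigma t_J}N$ and load $0$. Subtracting consecutive circuits proves (a) at every level.

\smallskip\noindent
[Step 4. Prove (b).] Apply Good--Thomas within each of the $d$ dimensions. It shows that $F^y$ is, up to permutations, a direct sum of Kronecker products of at most $d$ Fourier matrices. So $V$ and $V^{-1}$ have circuits of depth $\OO(1)$, width at most $4^dN'\le2^{\phi_j}N$, and load at most $\kappa+5d\le2\kappa$.

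Each of $\widehat X$, $\widehat Y$ and $\widehat X-\widehat Y$ has the form
\[
V^{-1}\,(H^{\otimes t}\otimes I)\,(\text{diagonal})\,(H^{\otimes t}\otimes I)\,V .
\]
Hence each has a circuit of depth $\OO(1)$, width at most $2^{\phi_j}N$ and load at most $4\kappa$. For $\widehat X-\widehat Y$, discard the coordinates whose weight lies in the interpolation range and cut the circuit at the diagonal. This gives $\widehat X-\widehat Y=P'Q'$. Both factors have load at most $2\kappa$, and $Q'$ has at most $2\cdot2^{-4\sigma t}N'\le2\cdot2^{-2\sigma t}N$ rows. Then
\[
B_j=R(\widehat X-\widehat Y)D\widehat XE+R\widehat YD(\widehat X-\widehat Y)E
=\begin{pmatrix}RP'&R\widehat YDP'\end{pmatrix}
\begin{pmatrix}Q'D\widehat XE\\Q'E\end{pmatrix}.
\]
Both factors have load at most $8\kappa$, and the inner dimension is $\OO(2^{-2\sigma t_j}N)$. This proves (b) for $B_j$ with $j<J$, and $B_J=0$.

For $1\le j\le J$, join the factorizations of the two terms in $\Delta_j=B_{j-1}-B_j$, and use $2t_{j-1}=t_j$. For $\Delta_0$, take $P=I$ and $Q=G_0$ with the circuits for $\widehat Y$ from this step. This suffices because $t_0$ is a constant.
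\end{proof}

\paragraph{\textsc{FFT-Halve}.} We now use (b) on a few sites to pay for using (a) on the rest. One difficulty remains. Before $Q$ shrinks the data, its circuit enlarges the data by the factor $2^{\phi_j}$, and this must be paid for as well. We therefore let a site reach a high level only after another site has provided enough shrinkage.

Define levels $0=i_1<i_2<\dots<i_\ell=J$ as follows. If $i_a<J$, let $i_{a+1}$ be the largest $j\le J$ with $b_j\ge b_{i_a}^{3/4}$. We have $b_{j+1}=b_j/2$ and $b_j\ge256$. Hence $i_{a+1}>i_a$, and either $i_{a+1}=J$ or $b_{i_{a+1}}<2b_{i_a}^{3/4}\le b_{i_a}^{7/8}$. It follows that $\ell=\OO(\log\log\kappa)$. By \eqref{eq:pay},
\begin{equation}\label{eq:ladder}
\phi_j\le\sigma t_{i_a}\qquad\text{for all }j\le i_{a+1}.
\end{equation}

\begin{lemma}\label{lem:halve}
For all sufficiently large $k$, $F_{2^k}$ has a scheme with work $2^k\cdot2^{\OO((\log\log k)^3)}$, span $\OO(k)$ and load at most $k/2$.
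\end{lemma}
\begin{proof}
Use Lemma~\ref{lem:sites} with a power of two $r=\Theta((\log\log k)^2)$. Put $u=\delta r$. Then $\ell^2=\OO(r)$, and for large $k$ we have $2\le\ell\le u$ and $r\kappa\le k$. We give a scheme for $U^{\otimes r}$.

\smallskip\noindent
[Expansion.] Go through the sites in order with a counter $a$, initially 1. Expand the current site as
\[
U=\Delta_0+\dots+\Delta_{i_a}+B_{i_a}.
\]
On the branch that chooses $B_{i_a}$, increase $a$ by one before the next site. The branch $B_J=0$ is dropped. This writes $U^{\otimes r}$ as a sum of at most $(J+2)^r$ Kronecker products, which we call \emph{terms}. A term with final counter $a$ has one site equal to each of $B_{i_1},\dots,B_{i_{a-1}}$. Each of its other sites is some $\Delta_j$ with $j\le i_a$.

\smallskip\noindent
[Schedule.] All terms are applied in parallel to private copies of the input, and the results are added. Within a term, form a sequence of \emph{batches} of sites. The sites $B_{i_1},\dots,B_{i_{a-1}}$ come first, in this order, one per batch. Next come $u$ of the $\Delta$-sites with the highest levels, in non-increasing order of level, in batches of sizes $1,1,2,4,\dots,u/2$.

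Factor every batched site as $PQ$ by Lemma~\ref{lem:levels}(b). Let $Q^{(i)}$ and $P^{(i)}$ be the Kronecker products of these factors over batch $i$. Let $Z$ be the Kronecker product of the unbatched sites, with the circuits from Lemma~\ref{lem:levels}(a). Figure~\ref{fig:halve} applies the term, running each circuit by Lemma~\ref{lem:run}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}\small
\textsc{Apply-Term}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item \textbf{parallel for} each index of the unbatched sites \textbf{do} \textsc{Compress}(last batch)
\item \textbf{parallel for} each index of the compressed sites \textbf{do} apply $Z$
\item \textbf{parallel for} each index of the unbatched sites \textbf{do} \textsc{Expand}(last batch)
\end{enumerate}
\textsc{Compress}$(i)$ \hfill $\triangleright$ applies $Q^{(1)}\otimes\dots\otimes Q^{(i)}$
\begin{enumerate}\setlength{\itemsep}{0pt}
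\item \textbf{if} $i>1$ \textbf{then} \textbf{parallel for} each index of batch $i$ \textbf{do} \textsc{Compress}$(i-1)$
\item \textbf{parallel for} each compressed index of batches $1,\dots,i-1$ \textbf{do} apply $Q^{(i)}$
\end{enumerate}
\textsc{Expand}$(i)$ performs the same two lines in the opposite order, with $P$ in place of $Q$ and \textsc{Expand} in place of \textsc{Compress}.
\end{minipage}}
\caption{Applying one term in \textsc{FFT-Halve}.}\label{fig:halve}
\end{figure}

\smallskip\noindent
[Work.] Write $j(s)$ for the level of site $s$. Whenever $Q^{(i)}$ or $P^{(i)}$ is applied, exactly the earlier batches are in compressed form. The total work of all these applications is therefore at most $2^{\OO(r)}N^r\,2^{x_i}$, where
\[
x_i=\sum_{s\text{ in batch }i}\phi_{j(s)}\;-\sum_{s\text{ in earlier batches}}\sigma t_{j(s)} .
\]
We claim that $x_i\le\OO(1)$.
\begin{itemize}
\item The first batch is a single site of level $0$, and $\phi_0=\OO(1)$.
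\item Any other batch that is a $B$-site or the first $\Delta$-site directly follows some $B_{i_{a'}}$ and has level at most $i_{a'+1}$. So $x_i\le0$ by \eqref{eq:ladder}.
\item Each later batch follows equally many $\Delta$-sites, all of at least its levels. So $x_i\le0$, because $\phi_j\le\sigma t_j$.
\end{itemize}

Let $j^*$ be the lowest level of a batched $\Delta$-site. Every unbatched site has level at most $j^*$. So all applications of $Z$ together cost at most
\[
2^{\OO(r)}N^r\cdot2^{r\delta\sigma t_{j^*}}\cdot2^{-u\sigma t_{j^*}}=2^{\OO(r)}N^r .
\]
Loops and data movement are within these bounds. Since $J\le\log k$ and $N^r\le2^{k+4r}$, the work over all terms is $2^k\,2^{\OO(r\log\log k)}$.

\smallskip\noindent
[Span.] Let $\nu_i$ be the number of sites in the first $i$ batches. Every circuit for one site has width $2^{\OO(\kappa)}$. So the span of \textsc{Compress}$(i)$ exceeds that of \textsc{Compress}$(i-1)$ by $\OO(\kappa\nu_i)$. The sizes of the $\Delta$-batches grow geometrically, so
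\[
\sum_i\nu_i=\OO(\ell^2+\ell\log r+u)=\OO(r).
\]
Thus \textsc{Compress} and \textsc{Expand} have span $\OO(r\kappa)=\OO(k)$. The same bound holds for $Z$, for the outer loops, and for adding the terms.

\smallskip\noindent
[Load.] A path passes through one term. There it meets one application of each of $Q^{(i)}$, $P^{(i)}$ and $Z$ at most. At most $\ell+u\le2\delta r$ sites are batched. By Lemmas~\ref{lem:run} and~\ref{lem:levels}, the load is at most
\[
2\,\bigl(2\delta r\cdot2\cdot16\kappa+r\cdot24\delta\kappa\bigr)=176\,\delta r\kappa .
\]
The four copies of $U^{\otimes r}$ have total load at most $704\,\delta k<k/2$.
\end{proof}

\paragraph{\textsc{FFT-S}.} We combine the three schemes. Transforms of order below a fixed constant are always computed directly, without calls.

\begin{lemma}\label{lem:scheme}
For every constant $\theta'>\theta$, $F_{2^k}$ has a call-free scheme with $\OO(2^kk^{\theta'})$ work and $\OO(k)$ span.
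\end{lemma}
\begin{proof}
Start with a single $F$-call of order $k$. In each of $\lceil\log\log k\rceil$ rounds, replace every $F$-call by the scheme of Lemma~\ref{lem:halve}. By Lemma~\ref{lem:subst}, round $i$ leaves load at most $k/2^i$, adds $\OO(k/2^i)$ to the span, and multiplies the work by $2^{\OO((\log\log k)^3)}$. After these rounds the span is $\OO(k)$ and the load is at most $k/\log k$.

Next replace every $F$-call by the scheme from Lemmas~\ref{lem:base} and~\ref{lem:run}. A call of order $a\le k$ becomes a scheme with work $\OO(2^a\log k)$, span $\OO(a\log k)$ and load $0$. The span grows by $\OO(\log k)\cdot k/\log k=\OO(k)$.

Only $H$-calls remain, and their orders are $\OO(k)$ because each is charged to the span. Replace them using Theorem~\ref{thm:wht}. The span grows by a constant factor, and the work becomes
\[
2^k\cdot k^\theta\cdot2^{\OO((\log\log k)^4)}=2^kk^{\theta+o(1)} .\qedhere
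\]
\end{proof}

\paragraph{Computing the Tables.} The recursion of Lemma~\ref{lem:scheme} is never expanded. For each order $\OO(k)$, it needs only the tables for one step of \textsc{WHT-S}, \textsc{FFT-Base} and \textsc{FFT-Halve}. A running call keeps its order, its round number and the addresses of its arrays. The identity in Lemma~\ref{lem:saving} has constant size and is part of the program.

\begin{lemma}\label{lem:tables}
All these tables can be computed, without races, in $2^{\OO(k)}$ work and $\OO(k)$ span.
\end{lemma}
\begin{proof}
We treat all orders, levels, terms and layers in parallel. First we compute the parameters. The primes are of size $k^{\OO(1)}$ and are found by parallel trial division. Prime powers and the levels $i_a$ take $\OO(k)$ steps each. The coefficients of $\psi$ come from Lagrange's formula, using product trees with schoolbook multiplication. This takes $k^{\OO(1)}$ work and $\OO(\log^2k)$ span.

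The tables list the entries of matrices and the coordinates of blocks, and every index ranges over a set of size $2^{\OO(k)}$. We assign a task to every possible table entry. Whether it is listed depends only on its indices, through digit expansions, Hamming weights and residues. This is decided in $\OO(k)$ steps. Its value is obtained from the parameters and from powers of roots of unity by a constant number of nested operations of two kinds: sums of $2^{\OO(k)}$ terms, and products of $\OO(k)$ factors or their reciprocals. For example, the diagonals in Lemma~\ref{lem:embed} are direct Fourier sums, and a polynomial in $A$ is evaluated by diagonalizing $A$. An entry of a Kronecker product, or of a stage in Lemma~\ref{lem:stages}, is a product of $\OO(k)$ factors. Each task thus has $2^{\OO(k)}$ work and $\OO(k)$ span. Prefix sums then pack the lists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
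Choose $K$ with $2n\le2^K<4n$. Tabulate the powers of $w_{2n}$ and $w_{2^K}$ by prefix products, in $\OO(n)$ work and $\OO(\log n)$ span. Lemma~\ref{lem:embed}(i) reduces $F_n$ to two transforms of length $2^K$, and a third such transform computes the diagonal $D$.

For a constant $c$, the Cooley--Tukey factorization splits $F_{2^K}$ into $c$ rounds of independent transforms of order at most $k=\lceil K/c\rceil$. The rounds are separated by twiddle factors and digit permutations, which cost $\OO(n)$ work and $\OO(\log n)$ span. Take $c$ so large that the work in Lemma~\ref{lem:tables} is $\OO(n)$. Compute the tables once, and let all the small transforms read them. By Lemma~\ref{lem:scheme} with $\theta'=(1+\theta)/2$, the total work is $\OO(n\log^{\theta'}n)$ and the span is $\OO(\log n)$.
\end{proof}

\paragraph{Finite Precision.} Our coefficients are unbounded, as they must be for the work to fall below Morgenstern's $\Omega(n\log n)$ bound \cite{Morgenstern}. They are, however, small enough for fixed-point arithmetic.

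\begin{corollary}\label{cor:word}
Suppose that cells hold only $\OO(\log n)$-bit integers, with unit-cost arithmetic. For every constant $c$, the following can be computed deterministically and without races in $\OO(n\log^{1-\epsilon}n)$ work and $\OO(\log n)$ span:
\begin{enumerate}
\item[(i)] the DFT of $n$ fixed-point numbers of modulus at most $n^c$, to additive error $n^{-c}$;
\item[(ii)] the exact product of two integer polynomials of degree less than $n$ with coefficients of modulus at most $n^c$;
\item[(iii)] the exact product of two integers of $n\log n$ bits.
\end{enumerate}
\end{corollary}
\begin{proof}
We first bound the coefficients. The polynomial $\psi$ has $\nu+1=\delta t+1$ nodes in $[-1,1]$, spaced $2/t$ apart. In Lagrange's formula, the coefficients of each numerator have total modulus at most $2^\nu$. Each denominator has modulus $(2/t)^\nu\,i!\,(\nu-i)!\ge(\delta/e)^\nu$. So the coefficients of $\psi$ have total modulus $2^{\OO(t)}$. Since $\|A\|=1$, every coefficient in Lemma~\ref{lem:levels} is $2^{\OO(\kappa)}$.

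In Lemma~\ref{lem:base}, the word for $F_q\otimes I_8$ has entries $q^{\OO(1)}$. It follows that every coefficient of every circuit we run is at most a fixed power of its width. In one step of \textsc{WHT-S} of order $k$, the coefficients are $2^{\OO(k)}$. Hence all our span bounds remain valid if a multiplication by $\lambda$ is charged $1+\log\max\{1,|\lambda|\}$ units of span.

Run the algorithm with $\beta$ fractional bits, and with coefficients accurate to $2^{-\beta}$. Consider a value whose longest dependency path has length $L$ under this charging. By induction on $L$, its modulus is at most $2^Ln^c$ and its error is at most $8^Ln^c2^{-\beta}$. Since $L=\OO(\log n)$, some $\beta=\OO(\log n)$ suffices.

It remains to compute the coefficients to this accuracy. Power series give $\pi$, and then each root $w_q$, to $\OO(\log n)$ bits in $\OO(\log n)$ operations. The operations in Lemma~\ref{lem:tables} have constant nesting depth. Their partial sums and products have modulus $n^{\OO(1)}$, and their divisors have modulus at least $n^{-\OO(1)}$. So they lose only $\OO(\log n)$ bits. The same holds for the prefix products of roots of unity, and for the diagonal $D$ at the top level by the analysis above. This proves (i).

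For (ii), convolve using three transforms with a larger constant $c$, and round. For (iii), apply (ii) to digits of $\Theta(\log n)$ bits. The product is then a sum of $\OO(1)$ long integers, and a prefix computation resolves the carries in $\OO(n)$ work and $\OO(\log n)$ span.
\end{proof}

\section{Conclusion}

We showed that the DFT can be computed deterministically and without races in optimal $\OO(\log n)$ span and $o(n\log n)$ work. This settles the FFT problem posed in \cite{Ahmad}. Atomic instructions lower the span of the butterfly circuit, but they do not lower the asymptotic span of the Fourier transform.

Several questions remain. (1) Our constants are far too large for any use. Is there a simple algorithm with $\OO(n\log n)$ work and $o(\log n\log\log n)$ span? (2) Our space is bounded only by our work. Can it be made $\OO(n)$? (3) Our coefficients can be polynomially large. Are $\OO(n\log n)$ work and $\OO(\log n)$ span possible for the cyclic transform with bounded coefficients?

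\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:saving}}

The network below is that of \cite[Section~2]{OAI1}, where it is attributed to OpenAI's companion paper \emph{Integer multiplication below $n\log n$}. The triples, the schedule of updates and the use of frames are theirs. We use bilinear frames and change coordinates between rounds, which shortens the verification and keeps all entries rational.

\paragraph{Frames.} Fix $h=21$ and a large integer $f$. A \emph{digit} consists of $2f$ index bits. An array with $h$ digits is indexed by pairs $(\xi,\zeta)$ of $h\times f$ matrices over $\F_2$. For $A\in\F_2^{h\times h}$, define
\[
Z_A=(H^{\otimes2hf})^{-1}\,\diag\bigl((-1)^{\tr(\xi^{\mathsf T}A\zeta)}\bigr)\,H^{\otimes2hf}.
\]
Then $Z_AZ_{A'}=Z_{A+A'}$.

Let $Z$ be the corresponding operator on one digit, with $A=(1)$. Its entry at $((x,y),(x',y'))$ is $2^{-f}(-1)^{(x+x')\cdot(y+y')}$. So $Z^2=I$, and $Z$ equals $H^{\otimes2f}$ up to monomial factors.

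The WHT conjugates linear permutations of indices to linear permutations. Hence, for invertible $S$ and $T$, the matrices $Z_{SAT}$ and $Z_A$ are conjugate by a permutation that depends only on $S$ and $T$. In particular, $Z_A$ can be applied using permutations and $\rank A$ applications of $Z$ to a digit. Each such application to one array counts as one \emph{unit} of cost.

An array is \emph{in frame $A$} with \emph{content} $u$ if it stores $Z_Au$. Moving it to frame $A'$ preserves its content and costs $\rank(A+A')$ units. Adding a multiple of one array to another in the same frame performs that addition on their contents.

\paragraph{One Round.} Let $a$ and $b$ range over the $v=\binom h3=1330$ three-element subsets of $\{1,\dots,h\}$. Let $P_a=\chi_a\chi_a^{\mathsf T}$, where $\chi_a\in\F_2^h$ is the indicator vector of $a$. This is an idempotent of rank one. If $|a\cap b|$ is even, then $P_aP_b=P_bP_a=0$, so $I+P_a+P_b$ has rank $h-2$. Define the rational numbers
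\[
R_{bj}=\tfrac12\bigl([j\in b]-\tfrac13\bigr),\qquad
L_{ba}=[a=b]-\sum_{j\in a}R_{bj}=[a=b]-\tfrac12\bigl(|a\cap b|-1\bigr).
\]
Then $L_{ba}=0$ whenever $|a\cap b|$ is odd.

A round uses arrays $x_a$ and $y_a$ for every $a$, arrays $s_{ab}$ for all pairs with $|a\cap b|$ even, and arrays $c_1,\dots,c_h$. Their initial values are arbitrary. We regard $x_a$ as starting in frame $P_a$, and all other arrays as starting in frame $0$. Each update below is made for all indices, after moving its arrays to the frame shown.
\[
\begin{array}{cll}
\text{Step}&\text{Frame}&\text{Update}\\\hline
1&0&y_b\gets y_b-\sum_aL_{ba}s_{ab}-\sum_jR_{bj}c_j\\
2&P_a&s_{ab}\gets s_{ab}+x_a\\
3&I&c_j\gets c_j+\sum_{a\ni j}x_a\\
4&0&y_b\gets y_b+\sum_jR_{bj}c_j\\
5&I+P_b&y_b\gets y_b+\sum_aL_{ba}s_{ab}\\
6&I&\text{undo the updates of steps 2 and 3}
\end{array}
\]
On contents, the round adds $x_b$ to $y_b$ and restores everything else. The arrays move through the following frames.
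\[
\begin{array}{lll}
\text{Array}&\text{Frames}&\text{Units}\\\hline
x_a&P_a\to I&h-1\\
y_b&0\to I+P_b&h-1\\
s_{ab}&0\to P_a\to I+P_b\to I&h\\
c_j&0\to I\to0\to I&3h
\end{array}
\]
So the stored values of $s_{ab}$ and $c_j$ are multiplied by $Z_I=Z^{\otimes h}$. The stored pair $(x_a,y_a)$ becomes
\[
\bigl(Z_{I+P_a}x_a,\ Z_{I+P_a}(y_a+Z_{P_a}x_a)\bigr).
\]

The matrix $P_a$ is similar to $\diag(1,0,\dots,0)$. By permuting the indices of $x_a$ and $y_a$ before and after the round, we may therefore replace $Z_{P_a}$ by $Z$ on the first digit, and $Z_{I+P_a}$ by $Z$ on each of the other $h-1$ digits.

\paragraph{Three Rounds.} Give every array $m=3(h-1)+1$ digits: one shared digit and three groups of $h-1$. Write $Z'$ for $Z$ on the shared digit. Run three rounds, each on the shared digit and one group, and each with its own arrays $s_{ab}$ and $c_j$. In the second round, exchange the roles of $x$ and $y$ and conjugate by a sign.

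Apart from applying $Z$ to all unshared digits, the three rounds perform
\[
y\gets y+Z'x,\qquad x\gets x-Z'y,\qquad y\gets y+Z'x .
\]
These send $(x,y)$ to $(-Z'y,Z'x)$. Up to a signed swap, each of the $2v$ arrays $x_a,y_a$ has thus received $Z^{\otimes m}$, at a cost of only $m-1$ units.

Apply $Z$ directly to the remaining $m-h$ digits of each $s_{ab}$ and $c_j$. Add further arrays, each transformed directly, until the number $W$ of arrays is a power of two. Every array has now received $Z^{\otimes m}$. The $3h$ arrays $c_j$ cost $m+2h$ units each, so the total cost is
\[
Wm-2v+6h^2=Wm-14 .
\]

\paragraph{Counting Copies of $H$.} One unit takes $f2^{2mf}$ applications of $H$ to a pair of cells. The number of updates is independent of $f$, so by \eqref{eq:shear} they take $\OO(2^{2mf})$ applications in all. Applying $H^{\otimes\log W}$ across the arrays takes another $\OO(2^{2mf})$. For $b=2mf+\log W$, we have therefore computed $H^{\otimes b}$ on exactly $2^b$ cells, using rational monomial matrices and
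\[
g=(Wm-14)\,f2^{2mf}+\OO(2^{2mf})
\]
applications of $H$. On the other hand, $b2^{b-1}\ge Wmf2^{2mf}$. Hence $g<b2^{b-1}$ once $f$ is large enough. \qed

\end{document}
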